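# Weighted Matching in One Pass with One Circular Array

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a three-step proof of the Paz–Schwartzman theorem: maximum weight matching has a deterministic one-pass $(2+\varepsilon)$-approximation in the semi-streaming model, with constant time per edge. We accept an edge only when its gain exceeds about $\varepsilon/n$ times the total gain so far. It then suffices to remember the most recently accepted edges. This removes the per-vertex queues, the deletions from inside the stack and the eviction analysis of earlier proofs, while matching the improved space bound of Ghaffari and Wajc.

## 1. Known results and what is new

The edges of a simple graph on $n\ge2$ known vertices arrive in arbitrary order, each with a weight $w(e)\ge0$. Let OPT be the maximum weight of a matching. Throughout, $0<\varepsilon\le1$ and logarithms are to base 2.

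**Known results.** Feigenbaum et al. [4] gave a one-pass 6-approximation, and a series of improvements led to the ratio $4+\varepsilon$ of Crouch and Stubbs [3]. Paz and Schwartzman [9], using the local-ratio technique [2], proved the following. Their convention is that weights and their sums take $O(\log n)$ bits.

> **Theorem (Paz–Schwartzman).** A deterministic one-pass algorithm computes a $(2+\varepsilon)$-approximate maximum weight matching with $O(1)$ time per edge and $O(\varepsilon^{-1}n\log n\,(\log n+\log(1/\varepsilon)))$ bits.

Their bound on the number of stored edges is independent of the weights.

The simplest previous proof we know is by Ghaffari and Wajc [6], who also reduced the space to $O(\varepsilon^{-1}n\log n\log(2/\varepsilon))$ bits. Assadi, Jiang and Xiang [1] recently showed that no one-pass semi-streaming algorithm achieves a constant ratio below 2, even without weights.

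**What is new.** We give a simpler algorithm and a simpler proof for the theorem, in its stronger Ghaffari–Wajc form.

> **Theorem 1.** For arbitrary nonnegative weights, the deterministic one-pass algorithm of Section 2 returns a matching $M$ with $\mathrm{OPT}\le(2+\varepsilon)\,w(M)$. It stores $n+1$ numbers and an array of $K=O(\varepsilon^{-1}n\log(2/\varepsilon))$ edges, without their weights. It takes $O(1)$ worst-case time per edge, and $O(K)$ time after the stream ends.

Under the convention above, this is $O(\varepsilon^{-1}n\log n\log(2/\varepsilon))$ bits. Since $\log(2/\varepsilon)\le\log n+\log(1/\varepsilon)$, Theorem 1 implies the Paz–Schwartzman theorem in full.

Section 2 contains the whole proof and uses no outside result. Section 3 compares it with earlier proofs. Section 4 is an optional by-product: the factor $\log(2/\varepsilon)$ can be removed from the space if one gives up constant worst-case time per edge.

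**Credit.** The vertex prices and the backward greedy scan come from [2, 9]. Steps 1 and 2 below adapt the basic primal–dual argument of [6]. Comparing a gain with a fraction of the running total, and keeping only recent elements, is the device of Kuhnle's QuickStream algorithm for submodular maximization under a cardinality constraint [7]. Our contribution is to apply that device to local-ratio gains, where it replaces all of the space-saving machinery of [6, 9].

## 2. The algorithm and its proof

Put $q=\lceil n/\varepsilon\rceil$ and $K=q\,\lceil\log(6/\varepsilon)\rceil$. The algorithm keeps a *price* $p(v)$ for each vertex, a counter $P$, and a circular array of $K$ cells. When the array is full, a new entry overwrites the oldest one.

```
P ← 0;  p(v) ← 0 for every vertex v
for each arriving edge uv:
    g ← w(uv) − p(u) − p(v)
    if g > P/q:                       (uv is accepted, with gain g)
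        add g to each of p(u), p(v) and P
        write uv into the circular array
M ← ∅
for each edge e in the array, from newest to oldest:
    if e shares no vertex with an edge of M, add e to M
return M
```

**Proof of Theorem 1.** Accepted edges have positive gains, so the prices and $P$ never decrease. At all times, $P$ is the total gain of the accepted edges, and $p(v)$ is the total gain of those that contain $v$. Hence $\sum_v p(v)=2P$.

In the displayed formulas, $P$ is the final value of the counter and $P_0$ is the total gain of the overwritten edges.

**Step 1: the prices bound the optimum.** Just after an edge $uv$ is processed, we have $w(uv)\le p(u)+p(v)+P/q$. For a rejected edge this is the failed test, and for an accepted edge $p(u)+p(v)$ has become $w(uv)+g$. The inequality stays true afterwards. Summing it over an optimal matching, which has at most $n/2$ edges, gives

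$$
\mathrm{OPT}\;\le\;2P+\frac n2\cdot\frac Pq\;\le\;\Bigl(2+\frac\varepsilon2\Bigr)P. \tag{1}
$$

**Step 2: the matching pays for the array.** When $uv$ is accepted, its weight is $g+p(u)+p(v)$, with prices taken before the update. So its weight is its own gain plus the gains of all earlier accepted edges at $u$ and at $v$. Every edge in the array is in $M$ or shares a vertex with a later edge of $M$. Its gain is therefore counted in $w(M)$, and

$$
w(M)\;\ge\;P-P_0. \tag{2}
$$

**Step 3: the overwritten gain is small.** If nothing was overwritten, then $P_0=0$. Otherwise $P_0$ is the value the counter had just before the last $K$ acceptances. Each acceptance multiplies the counter by at least $1+1/q$, and $(1+1/q)^q\ge2$. In both cases,

$$
P_0\;\le\;2^{-K/q}P\;\le\;\frac\varepsilon6\,P. \tag{3}
$$

By (2), (3), the assumption $\varepsilon\le1$, and (1),

$$
(2+\varepsilon)\,w(M)\;\ge\;(2+\varepsilon)\Bigl(1-\frac\varepsilon6\Bigr)P\;\ge\;\Bigl(2+\frac\varepsilon2\Bigr)P\;\ge\;\mathrm{OPT}.
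$$

Each edge costs a constant number of arithmetic operations and at most one write to the circular array. The final scan takes $O(K)$ time, using one bit per vertex to mark the matched vertices. ∎

**Remark on bit lengths.** Suppose the weights are integers at most $W$. An acceptance sets $p(u)$ to $w(uv)$ minus the old value of $p(v)$. So the prices are integers in $[0,W]$, and $P\le nW/2$. The test is performed exactly as $qg>P$. The total space is

$$
O\bigl(\varepsilon^{-1}n\log n\log(2/\varepsilon)+n\log W\bigr)\ \text{bits},
$$

which also covers the large-weight bound stated at the end of [9].

For $\varepsilon\ge1/n$, every operand has $O(\log(nW))$ bits. For $\varepsilon<1/n$, the same word length and space bound are obtained by using the test $g>0$ and $n^2\le n/\varepsilon$ cells. Nothing is then overwritten, and Steps 1 and 2 give ratio 2.

## 3. Comparison with earlier proofs

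Without a memory limit, the test $g>0$ and Steps 1 and 2 give the classical 2-approximation. The difficulty of the theorem is to discard accepted edges safely.

Both [9] and [6] use a local test, of the form $g>\delta\,(p(u)+p(v))$ with $\delta=\Theta(\varepsilon)$. Under that test, an old edge need not be negligible. One very heavy edge may be followed by $\Omega(n^2)$ much lighter edges elsewhere in the graph, all of them accepted. Both algorithms therefore keep a queue at every vertex, and delete an edge from inside the stack when a queue overflows.

Paz and Schwartzman control these deletions by extending the local-ratio theorem to allow a loss at each step. Ghaffari and Wajc charge each evicted edge to the edge that evicted it. That edge may be evicted in turn, so they define chains of evictions, sum a geometric series over the resulting binary trees, and repeat the charging argument with the extra terms.

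With our global test, the discarded edges form a *prefix* of the accepted sequence. Their total gain is simply an old value of the counter, so they need not be charged to other edges.

| | Ghaffari–Wajc [6] | This paper |
|---|---|---|
| Edge storage | Stack with interior deletions, and $n$ queues | One circular array |
| Upper bound on OPT | Vertex prices | Vertex prices (Step 1) |
| Paying for stored edges | Backward greedy | Backward greedy (Step 2) |
| Geometric growth | At every vertex | Of one counter (Step 3) |
| Comparing an evicted edge with its evictor | Needed | Not needed |
| Eviction chains and their summation | Needed | Not needed |
| Second charging argument | Needed | Not needed |

Ghaffari and Wajc also analyze a warm-up algorithm that never discards an accepted edge. It stores $O(\varepsilon^{-1}n\log W)$ edges. This meets the Paz–Schwartzman bit bound for polynomially bounded integer weights, but it gives neither a weight-independent number of edges nor $O(n\log n)$ bits for fixed $\varepsilon$. A footnote in [6] sketches a reduction to $O(n\log n)$ edges, using an extra pruning rule and a perturbation argument. Our entire proof has only as many steps as the warm-up, and gives both guarantees.

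## 4. A by-product: $O(n/\varepsilon)$ edges suffice

This section is not needed for Theorem 1. It keeps a global threshold, but thins the stored edges instead of overwriting the oldest. To our knowledge, the resulting space bound is new.

> **Theorem 2.** For $m$ edges with integer weights in $[0,W]$, where $W\ge2$, a deterministic one-pass algorithm computes a $(2+\varepsilon)$-approximation using $O(\varepsilon^{-1}n\log n+n\log W)$ bits and total time $O(m+\varepsilon^{-1}n\log W)$.

The thinning combines Euler splitting [5] with the halve-and-double idea used in streaming selection [8].

**Lemma.** From a list of $2k$ edges, repetitions allowed, one can select $k$ entries in $O(n+k)$ time with the following property. For every vertex $v$, if $d$ entries in a prefix of the list contain $v$, then at most $d/2+1$ of them are selected.

*Proof.* Call one end of each entry its tail and the other its head. For each $v$, pair the first and second entries with tail $v$, then the third and fourth, and so on. Do the same for heads. The pairs form two matchings on the set of entries, so their union is bipartite. Select $k$ entries from the larger side.

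At most one entry of each pair is selected. So if a prefix has $a$ tails and $b$ heads at $v$, at most $\lceil a/2\rceil+\lceil b/2\rceil\le(a+b)/2+1$ of those entries are selected. ∎

**Proof of Theorem 2.** By the remark in Section 2, we may assume $\varepsilon\ge1/n$. Put $k=\lceil7n/\varepsilon\rceil$ and run the following algorithm.

```
D ← 1;  L ← empty list;  p(v) ← 0 for every vertex v
for each arriving edge uv:
    while w(uv) ≥ p(u) + p(v) + D:
        add D to p(u) and to p(v);  append a copy of uv to L
        if |L| = 2k:
            keep the k entries selected by the Lemma, in order
            D ← 2D
return the greedy matching M of L, scanned from newest to oldest
```

Write $P=D|L|$. Halving leaves $P$ unchanged, so $\sum_v p(v)=2P$ throughout. Either $D=1$ or $|L|\ge k$, and hence

$$
n(D-1)\;\le\;nP/k\;\le\;\varepsilon P/7.
$$

By integrality, every processed edge satisfies $w(uv)\le p(u)+p(v)+D-1$. As in Step 1, at the end of the stream

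$$
\mathrm{OPT}\;\le\;2P+\tfrac n2(D-1)\;\le\;(2+\varepsilon/14)P.
$$

Let $d(v)$ be the number of entries of $L$ that contain $v$. For an entry $e=uv$, let $c(e)$ be the number of entries up to and including $e$ that contain $u$, plus the number of entries before $e$ that contain $v$. We claim that for all vertices $v$ and all entries $e$,

$$
D\,d(v)\le p(v)+2(D-1),\qquad D\,c(e)\le w(e)+4(D-1). \tag{4}
$$

- *Appending $e=uv$.* The first inequality is preserved, and the second is unchanged for older entries. For the new entry, using the values before the append,
$$
D\,c(e)=D+D\,d(u)+D\,d(v)\le D+p(u)+p(v)+4(D-1)\le w(e)+4(D-1).
$$
- *Halving.* By the Lemma, the two left sides grow by at most $2D$ and $4D$ respectively, where $D$ is the old value. The right sides grow by exactly these amounts.

This proves (4). As in Step 2, every entry of $L$ is counted in $c(e)$ for some entry $e$ chosen for $M$. Therefore

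$$
P=D|L|\;\le\;\sum_{e\in M}D\,c(e)\;\le\;w(M)+2n(D-1)\;\le\;w(M)+2\varepsilon P/7.
$$

It follows that $(2+\varepsilon)\,w(M)\ge(2+\varepsilon)(1-2\varepsilon/7)P\ge(2+\varepsilon/7)P\ge\mathrm{OPT}$.

Prices never exceed $W$. After a halving, $D=P/k\le nW/(2k)\le W$, so there are at most $\log W$ halvings and $O(k\log W)$ appends. This gives the time bound. The list and the workspace for the Lemma take $O(k\log n)$ bits, and the prices take $O(n\log W)$ bits. ∎

## References

1. S. Assadi, M. Jiang and M. Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656, 2026.
2. A. Bar-Noy, R. Bar-Yehuda, A. Freund, J. Naor and B. Schieber. A unified approach to approximating resource allocation and scheduling. *Journal of the ACM* 48(5), 2001.
3. M. Crouch and D. Stubbs. Improved streaming algorithms for weighted matching, via unweighted matching. *APPROX*, 2014.
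4. J. Feigenbaum, S. Kannan, A. McGregor, S. Suri and J. Zhang. On graph problems in a semi-streaming model. *Theoretical Computer Science* 348, 2005.
5. H. N. Gabow. Using Euler partitions to edge color bipartite multigraphs. *International Journal of Computer and Information Sciences* 5, 1976.
6. M. Ghaffari and D. Wajc. Simplified and space-optimal semi-streaming $(2+\varepsilon)$-approximate matching. *SOSA*, OASIcs 69, 13:1–13:8, 2019. arXiv:1701.03730.
7. A. Kuhnle. Quick streaming algorithms for maximization of monotone submodular functions in linear time. *AISTATS*, 2021. arXiv:2009.04979.
8. J. I. Munro and M. S. Paterson. Selection and sorting with limited storage. *Theoretical Computer Science* 12, 1980.
9. A. Paz and G. Schwartzman. A $(2+\varepsilon)$-approximation for maximum weight matching in the semi-streaming model. *SODA*, 2017; *ACM Transactions on Algorithms* 15(2), 2019. arXiv:1702.04536.
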